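\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bJ}{\mathbf J}
\newcommand{\be}{\mathbf e}
\newcommand{\CC}{\mathbf C}
\newcommand{\Wh}{\mathcal W}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ba}{\bar\alpha}

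\title{Galois self-dual cuspidal types and Asai test vectors\\ in arbitrary residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F/F_0$ be a separable quadratic extension of non-archimedean local fields, with Galois involution $\sigma$. We prove that every $\sigma$-self-dual cuspidal representation of $\GL_n(F)$ contains a $\sigma$-self-dual type, with no restriction on the residual characteristic $p$. This was known for $p$ odd, and the new case includes all wildly ramified extensions. In the same generality, we give an explicit test vector for the Asai $L$-function of a distinguished cuspidal representation. Finally, in characteristic zero, we show that the Asai $L$-function of every generic representation is a single Asai integral.
\end{abstract}

\section{Introduction}

\subsection{}
Let $F/F_0$ be a separable quadratic extension of non-archimedean local fields of residual characteristic $p$, and let $\sigma$ generate its Galois group. We allow $p=2$, and we allow $F$ to have characteristic $2$. Put $G=\GL_n(F)$ and $G^\sigma=\GL_n(F_0)$. Fix a non-degenerate character $\psi$ of the upper unitriangular group $N$, trivial on $N^\sigma$. For a generic irreducible complex representation $\pi$ of $G$, with Whittaker model $\Wh(\pi,\psi)$, Flicker's Asai integrals are
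\[
I(s,\Phi,W)=\int_{N^\sigma\backslash G^\sigma}W(h)\,\Phi(\be h)\,|\det h|^s\,dh,
\qquad \be=(0,\dots,0,1),
\]
where $W\in\Wh(\pi,\psi)$ and $\Phi\in C_c^\infty(F_0^n)$. The Euler factor generating their span is the Asai $L$-function $L_\As(s,\pi)$. By definition it is a finite sum of such integrals. A pair $(\Phi,W)$ whose integral equals $L_\As(s,\pi)$ is called a \emph{test vector}.

\subsection{}
A cuspidal representation $\pi$ of $G$ is compactly induced from an extended maximal simple type $(\bJ,\lambda)$ of Bushnell--Kutzko \cite{BK}, which we simply call a \emph{type}. One says that $\pi$ is \emph{$\sigma$-self-dual} if $\pi^\sigma\simeq\pi^\vee$, and that the type is $\sigma$-self-dual if $\sigma(\bJ)=\bJ$ and $\lambda^\sigma\simeq\lambda^\vee$. Our main result is the following.

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $\pi$ be a cuspidal representation of $G$ over an algebraically closed field of characteristic different from $p$. For every $p$, the representation $\pi$ is $\sigma$-self-dual if and only if it contains a $\sigma$-self-dual type.
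\end{theorem}

For $p$ odd, this is the theorem of Anandavardhanan, Kurinczuk, Matringe, S\'echerre and Stevens \cite[Theorem 4.1]{AKMSS}, which extended the essentially tame case of Murnaghan--Repka \cite{MR}. The hypothesis $p\ne2$ is kept in the work built on it, such as \cite{Se,KMS}. It is used in \cite{AKMSS} through the vanishing of the cohomology of $\sigma$ in pro-$p$-groups, which fails when $p=2$. The proof given here is different, and it treats all $p$ at once.

\subsection{}
For $p$ odd, \cite[Theorem 1.8]{AKMSS} obtains an explicit test vector for a distinguished cuspidal representation from a type which is both distinguished and $\sigma$-self-dual. When $p=2$ such a type need not exist (Paragraph \ref{counter}). The conclusion nevertheless survives.

\begin{theorem}[Theorem \ref{cusp}]\label{B}
Let $\pi$ be a cuspidal complex representation of $G$ with a distinguished unramified twist. For every $p$, there are an explicit $W_0\in\Wh(\pi,\psi)$ and an explicit lattice $\Lambda\subset F_0^n$ such that $I(s,\mathbf 1_\Lambda,W_0)=L_\As(s,\pi)$.
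\end{theorem}

For ramified non-cuspidal representations, the essential vector in general accounts for only part of the $L$-function \cite{AM,Jo}. We show that a test vector always exists.

\begin{theorem}[Theorem \ref{gen}]\label{C}
Suppose that $F$ has characteristic $0$. For every $p$ and every generic irreducible complex representation $\pi$ of $G$, there is a pair $(\Phi,W)$ with $I(s,\Phi,W)=L_\As(s,\pi)$.
\end{theorem}

Unlike Theorem \ref{B}, this is an existence statement and gives no closed formula. The characteristic is restricted because the proof uses results on epsilon factors which we can quote only in characteristic $0$.

\subsection{}
We outline the proof of Theorem \ref{A}. One reduces to a simple character $\theta$ of $\Aut_F(E)$, where $E=F[\beta]$. Some $\sigma$-semilinear map $\alpha$ of $E$ carries $\theta$ to $\theta^{-1}$, and the problem is to find one of order $2$. We evaluate at $\beta$ the minimal polynomials of its successive approximations. These play the role of MacLane's key polynomials \cite{ML}. The resulting elements $z_1,\dots,z_t$ give a monomial basis of $E$, and they describe the normalizer of $\theta$ by commutator conditions. Uniqueness of Whittaker models, used as in \cite{BH98} and \cite[Section 5]{AKMSS}, makes $\alpha$ triangular in this basis.

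The main step is Proposition \ref{key}. It shows that, after rescaling, $\alpha$ acts on each $z_k$ like $Z\mapsto uZ$ or $Z\mapsto1-Z$, to the precision that $\theta$ can detect. These substitutions are exact involutions in every characteristic, and together they define the required map.

\subsection{}
Theorem \ref{B} rests on the Whittaker functions attached to types in \cite{BH98,PS}, which were applied to test vectors in \cite{KM,AKMSS}. On their support the last row determines $|\det|$, and this reduces the integral to a sum of volumes. For Theorem \ref{C}, we use idempotents of a root subgroup to merge a sum of integrals into a single one. This leaves a compatibility condition between the distinguished unramified twists of $\pi$, which holds because their Asai root numbers are trivial.

\section{Notation}

We write $\fo,\fp$ for the ring of integers of $F$ and its maximal ideal, and $\fo_0,\fp_0,\varpi_0,q$ for the ring of integers, the maximal ideal, a uniformizer and the residue cardinality of $F_0$. The absolute value $|\cdot|$ of $F$ extends the normalized one of $F_0$. The valuation $v$ on finite extensions of $F$ is normalized by $v(F^\times)=\mathbf Z$. Let $\omega$ be the quadratic character of $F_0^\times$ attached to $F$, and $P$ the stabilizer of $\be$ in $G$.

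Representations are smooth, and cuspidal ones are irreducible. They are complex from Section \ref{S5} on. A representation $\pi$ of $G$ is \emph{$\chi$-distinguished} if $\Hom_{G^\sigma}(\pi,\chi\circ\det)\ne0$, and \emph{distinguished} if this holds for $\chi=1$. A type is distinguished if $\Hom_{\bJ\cap G^\sigma}(\lambda,1)\neq0$. Groups act on functions by right translation.

We fix a character $\psi_F$ of $F$, trivial on $\fp$ but not on $\fo$, and put $\psi_b(1+x)=\psi_F(\tr(bx))$ for matrices $b,x$. We do not assume that $\psi_F$ is $\sigma$-stable. Replacing it by $\psi_F\circ\sigma$ only multiplies the elements defining simple strata by a unit.

\section{Preliminaries on simple types}

\subsection{Simple characters and types}\label{types}
We use the following facts from \cite{BK,BH96} and, for modular coefficients, \cite{MS}. See also \cite[Section 3]{AKMSS}.

A cuspidal representation contains a maximal simple character, unique up to conjugacy. For each such character it contains exactly one type $(\bJ,\lambda)$ to which that character is attached, and $\bJ$ is its normalizer. (The argument for uniqueness in \cite[\S4.1]{AKMSS} does not involve $p$.) Two maximal simple characters of the same group with the same endo-class are conjugate.

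Every maximal simple character of $G$ is conjugate to the transfer $\theta^{(m)}$ to $\Aut_F(E^m)$ of a simple character $\theta$ of $\Aut_F(E)$, where $E=F[\beta]$ and $n=m[E:F]$. If $\theta$ is defined on $1+\fh$, then $\theta^{(m)}$ is defined on $1+\mathrm M_m(\fh)$. This group has an Iwahori decomposition, and $\theta^{(m)}$ is $\theta^{\otimes m}$ on the diagonal factor and trivial on the two unipotent factors.

\subsection{Defining sequences}\label{defseq}
Let $E=F[\beta]$ have degree $d$, and put $A=\End_F(E)$. For an $F$-linear map $x$ between valued spaces, let $\nu(x)=\min_{e\ne0}(v(xe)-v(e))$. Let $\fa_r$ and $\fa_{r+}$ be the subsets of $A$ defined by $\nu\ge r$ and $\nu>r$, and put $\fa=\fa_0$. Let $\theta$ be a simple character attached to a simple stratum $[\fa,\beta]$.

By \cite[2.4]{BK}, there are $\gamma_0\in F$ and $\gamma_1,\dots,\gamma_t=\beta$ in $A$, and real numbers
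\[
\infty=\delta_0>\delta_1>\dots>\delta_t>\delta_{t+1}=0,
\]
with the following properties. Each $E_k=F[\gamma_k]$ is a field whose multiplicative group normalizes $\fa$. Its degree $d_k$ is a proper multiple of $d_{k-1}$. For $k\ge1$, the critical exponent $k_0(\gamma_k,\fa)$ is $-2\delta_k\,e(E/F)$, and $\nu(\beta-\gamma_{k-1})\ge-2\delta_k$. (If the first approximation to $\beta$ is not scalar, take $\gamma_0=0$.) Let $B_k$ be the centralizer of $E_k$ in $A$. Any sequence with these properties may be used in the statements below \cite[1.4, 3.1--3.3]{BK}.

\begin{itemize}
\item[(S1)] If $k\ge1$ and $x\in\End_F(E_k)$, there is $b\in E_k$ with $\nu(x-b)\ge\nu([\gamma_k,x])+2\delta_k$. This restates the definition of the critical exponent.
\item[(S2)] Put
\[
\fj=\sum_{i=0}^tB_i\cap\fa_{\delta_{i+1}},\qquad
\fh_k=\sum_{i=0}^kB_i\cap\fa_{\delta_{i+1}+},\qquad H_k=1+\fh_k .
\]
Then $\theta$ is a character of $H^1=H_t$, with normalizer $\bJ=E^\times J^1$, where $J^1=1+(\fj\cap\fa_{0+})$. Moreover $\fh_k=\fh_t\cap\fa_{\delta_{k+1}+}$, and $\fh_k$ is a bimodule over $\fa\cap B_k$.
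\item[(S3)] For each $k$ there is a simple character $\theta_k$ attached to $\gamma_k$ such that $\theta=\theta_k\psi_{\beta-\gamma_k}$ on $H_k$. Its domain contains $H_k$ and $1+(B_k\cap\fa_{0+})$. It is intertwined by $B_k^\times$ and normalized by $J^1\cap(1+\fa_{\delta_{k+1}})$, which is a subgroup of $J^1(\fa,\gamma_k)$. If $\gamma_0=0$, take $\theta_0=1$.
\end{itemize}

\section{The $\sigma$-self-dual type theorem}

\begin{theorem}\label{main}
A cuspidal representation of $G$, with coefficients in an algebraically closed field of characteristic different from $p$, is $\sigma$-self-dual if and only if it contains a $\sigma$-self-dual type.
\end{theorem}

\subsection{Reduction to a statement on simple characters}
A $\sigma$-semilinear bijection $\alpha$ of $E$ is said to \emph{reverse} $\theta$ if it normalizes $H^1$ and $\theta(\alpha h\alpha^{-1})=\theta(h)^{-1}$ for all $h\in H^1$.

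\begin{theorem}\label{inv}
Let $\theta$ be as in Paragraph \ref{defseq}. If some $\sigma$-semilinear bijection of $E$ reverses $\theta$, then so does a $\sigma$-semilinear involution.
\end{theorem}

We first deduce Theorem \ref{main}. The ``if'' part is clear. Let $\pi$ be $\sigma$-self-dual and contain $\theta^{(m)}$, and let $\sigma$ act on $E$ through the coordinates in some $F$-basis. Both $\theta^{(m)}\circ\sigma$ and $(\theta^{(m)})^{-1}$ occur in $\pi^\vee$. Hence $\theta\circ\sigma$ and $\theta^{-1}$ have the same endo-class, and so are conjugate.

Theorem \ref{inv} now gives an involution $\tau$ reversing $\theta$. By Paragraph \ref{types}, $\tau^{\oplus m}$ reverses $\theta^{(m)}$. By Galois descent, $E^m$ has an $F$-basis fixed by $\tau^{\oplus m}$. In this basis $\theta^{(m)}\circ\sigma=(\theta^{(m)})^{-1}$. If $(\bJ,\lambda)$ is the type in $\pi$ containing $\theta^{(m)}$, then $(\sigma(\bJ),\lambda^{\sigma\vee})$ is another such type, so the two coincide.

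The rest of this section proves Theorem \ref{inv}. As $\theta$ takes values in roots of unity of $p$-power order, we may regard it as complex. If $t=0$ then $E=F$ and $\tau=\sigma$ works, so we assume $t\ge1$.

\subsection{Polynomials in $\beta$}
Let $\varphi_k$ be the minimal polynomial of $\gamma_k$. Identify $E_k$ with the polynomials of degree $<d_k$, and let $\ell_k:E_k\to F$ be the coefficient of $X^{d_k-1}$. A basis or a direct sum is \emph{orthogonal} if the valuation of any vector is the minimum of the valuations of its components.

\begin{lemma}\label{poly}
Let $k\ge1$, and let $b,b'\in\gamma_k+\fa_{(-2\delta_k)+}$. For $f$ of degree $<d_k$ and $x\in A$,
\begin{equation}\label{lip}
\nu\bigl(f(b)x-xf(b')\bigr)\ge v(f(\gamma_k))+2\delta_k+\nu(bx-xb').
\end{equation}
Moreover $\nu(\varphi_k(b))+\nu(\ell_k)\ge\nu(b-\gamma_k)$. The last inequality also holds, trivially, for $k=0$.
\end{lemma}

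\begin{proof}
We omit the index $k$ from $\gamma,\delta,\ell,\varphi$. Let $(e_i)$ be an orthogonal basis of $E_k$, and $(e_i^*)$ its dual basis for the form $\ell(xy)$. Computing $\nu$ of the coordinate form $u\mapsto\ell(e_i^*u)$ in two ways gives $v(e_i)+v(e_i^*)=-\nu(\ell)$. For $\deg f\le d_k$, write
\[
\frac{f(X)-f(Y)}{X-Y}=\sum_ig_i(X)e_i^*(Y),
\]
and define $Q_f\in\End_F(E_k)$ by $Q_f(u)=\sum_ig_i\,\ell(e_i^*u)$. Then $Q_f(e_i)=g_i$ and
\[
[\gamma,Q_f](u)=f(\gamma)\ell(u)-\ell(f(\gamma)u).
\]
For $f=\varphi$, the map $Q_f$ commutes with $\gamma$ and fixes $1$, so $g_i=e_i$. For $\deg f<d_k$ we have $Q_f(1)=0$, so (S1) gives $\nu(Q_f)\ge v(f(\gamma))+\nu(\ell)+2\delta$. Hence in this case
\[
v(g_i)+v(e_i^*)\ge v(f(\gamma))+2\delta .
\]

Now use the identity $f(b)x-xf(b')=\sum_ig_i(b)(bx-xb')e_i^*(b')$. Let $C\le0$ be the minimum of $\nu(g(b))-v(g(\gamma))$ over non-zero $g$ of degree $<d_k$. Taking $x=1$ and $b'=\gamma$ gives $\nu(f(b)-f(\gamma))>v(f(\gamma))+C$. For an $f$ attaining the minimum, this forces $C=0$. The same holds for $b'$, and both assertions now follow from the identity.
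\end{proof}

Put $V_k=\{f(\beta):\deg f<d_k\}\subset E$. By \eqref{lip},
\begin{equation}\label{lead}
\nu(f(\beta)-f(\gamma_k))>v(f(\gamma_k))\qquad(f\neq0,\ \deg f<d_k).
\end{equation}
So $f(\beta)\mapsto f(\gamma_k)$ is an isometry $V_k\to E_k$, by which we view $\ell_k$ as a form on $V_k$. Also, the leading terms of the elements of $V_k$ form a graded subfield $K_k$ of the graded field $\gr E$, of degree $d_k$ over $\gr F$. For $1\le k\le t$, put
\[
z_k=\varphi_{k-1}(\beta)\in V_k,\qquad D_k=d_k/d_{k-1}.
\]

\begin{lemma}\label{basis}
We have $v(z_k)+\nu(\ell_{k-1})=-2\delta_k$, and the leading terms of $1,z_k,\dots,z_k^{D_k-1}$ form a basis of $K_k$ over $K_{k-1}$.
\end{lemma}

\begin{proof}
Write $z=z_k$ and $\ell=\ell_{k-1}$. Lemma \ref{poly} gives $v(z)+\nu(\ell)\ge-2\delta_k$. If equality holds, let $K\subset K_k$ be generated over $K_{k-1}$ by the leading term of $z$. Otherwise let $K=K_{k-1}$. Put $D=[K:K_{k-1}]$, and choose $y_0=1,y_1,\dots$ in $E$ whose leading terms form a basis of $\gr E$ over $K$. Then $E$ is the orthogonal sum of the spaces $Y_j=\bigoplus_{i<D}V_{k-1}z^iy_j$.

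For $w\in V_{k-1}$ we have $\beta w\in V_{k-1}+\ell(w)z$. It follows, in either case, that $\beta$ preserves each $Y_j$ up to an operator with $\nu>-2\delta_k$. So the projector $e$ onto $Y_0$ satisfies $\nu([e,\beta])>-2\delta_k$. By \eqref{lip}, $\nu([e,f])>v(f)$ for all non-zero $f\in V_k$. Evaluating at $1$ shows that the leading term of $f$ lies in $K$. Thus $K=K_k\neq K_{k-1}$, which proves both assertions.
\end{proof}

Call \emph{monomials} the products $\prod z_k^{i_k}$ with $0\le i_k<D_k$. They form an orthogonal basis of $E$, and they are monic polynomials in $\beta$ of degrees $0,\dots,d-1$. We order them by degree. The \emph{$k$-blocks} are the spaces $V_kM$, where $M$ is a monomial in $z_{k+1},\dots,z_t$.

By \eqref{lead}, the map $f(\gamma_k)M\mapsto f(\beta)M$ belongs to $1+\fa_{0+}$. Replace $\gamma_k$ by its conjugate under this map. Then $\gamma_k$ preserves each $k$-block, and for $k<t$,
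\begin{equation}\label{comp}
(\beta-\gamma_k)(wM)=\ell_k(w)\,z_{k+1}M\qquad(w\in V_k).
\end{equation}
By Lemma \ref{basis} we still have $\nu(\beta-\gamma_k)\ge-2\delta_{k+1}$, so we may and do use this defining sequence from now on.

The projectors onto the $k$-blocks lie in $\fa\cap B_k$. So if $h\in H_k$ is block upper triangular, its block diagonal part $h_0$ lies in $H_k$, and
\begin{equation}\label{diag}
\theta_k(h)=\theta_k(h_0).
\end{equation}
Indeed, $h_0^{-1}h$ is contracted to $1$ within $H_k$ by the powers of an element of $B_k^\times$ acting by suitable scalars on the blocks, and these powers intertwine $\theta_k$.

\subsection{A description by commutators}
For each $k$, let $Z_k$ be the quotient of $z_k$ by some non-zero element of $V_{k-1}$. By Lemma \ref{basis}, the \emph{$Z$-monomials} $\prod Z_k^{i_k}$, with $0\le i_k<D_k$, again form an orthogonal basis.

\begin{lemma}\label{crit}
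\begin{enumerate}
\item[(i)] If $x\in\fj$, and $f$ is $Z_k$ or a non-zero element of $V_k$, then $\nu([x,f])\ge v(f)+\delta_k$. The inequality is strict if $x\in\fh_t$.
\item[(ii)] Let $x\in\fa$, and suppose that $v([x,Z_k]M)\ge v(Z_kM)+\delta_k$ whenever $M$ and $Z_kM$ are both $Z$-monomials. Then $x\in\fj$. If $x\in\fa_{0+}$ and these inequalities are all strict, then $x\in\fh_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality passes to quotients, so let $f\in V_k$. We may assume that $x\in B_i\cap\fa_{\delta_{i+1}}$. The cases $i<k$ and $i=t$ are trivial. Otherwise $[x,\beta]=[x,\beta-\gamma_i]$ has $\nu\ge-\delta_{i+1}$, and \eqref{lip} gives $\nu([x,f])\ge v(f)+2\delta_k-\delta_{i+1}>v(f)+\delta_k$. The same argument treats $\fh_t$.

(ii) Let $r=\nu(x)$. If $r\ge\delta_1$, then $x\in\fj$. Otherwise $\delta_{k+1}\le r<\delta_k$ for some $k\ge1$. Write each $Z$-monomial as $M_1M_2$, with $M_1$ in $Z_1,\dots,Z_k$ and $M_2$ in the remaining variables. The hypothesis gives
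\[
v\bigl(x(M_1M_2)-M_1x(M_2)\bigr)>v(M_1M_2)+r .
\]
By \eqref{lead} and Lemma \ref{basis}, the $M_2$ form an orthogonal basis of $E$ over $E_k$, and each $M_1$ has the same leading term, as an operator, as some element of $E_k$. Define $y\in B_k$ by $y(M_2)=x(M_2)$. Then $\nu(y)\ge r$, so $y\in\fj$, and $\nu(x-y)>r$. By (i), $x-y$ again satisfies the hypothesis. As $\nu$ is discrete, we reach $r\ge\delta_1$ after finitely many steps. For $\fh_t$, argue in the same way with $\delta_{k+1}<r\le\delta_k$.
\end{proof}

\subsection{A triangular normal form}
Let $N_\beta\subset\Aut_F(E)$ be the upper unitriangular group for the basis $1,\beta,\dots,\beta^{d-1}$. Then $\psi_\beta$ is a non-degenerate character of $N_\beta$. The next lemma is a variant of \cite[Theorem 3.3]{PS}.

\begin{lemma}\label{whit}
We have $\theta=\psi_\beta$ on $N_\beta\cap H^1$.
\end{lemma}

\begin{proof}
We prove the equality on $N_\beta\cap H_k$ by induction on $k$. Write $h=h_0h_1$, with $h_0$ the block diagonal part. By (S3) and \eqref{diag}, $\theta(h_1)=\psi_{\beta-\gamma_k}(h_1)=\psi_\beta(h_1)$. If $k=0$, then $h_0=1$. Otherwise write $h_0-1=b+x$, with $b\in B_k$ and $x\in\fh_{k-1}$. The operator $h_0-1$ kills the first vector $M$ of each block, so $bM=-xM$. These $M$ form an orthogonal $E_k$-basis, so $\nu(b)>\delta_k$. Hence $h_0\in H_{k-1}$, and induction applies.
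\end{proof}

Define $\kappa\in\fo^\times$ by $\psi_F(\kappa^{-1}\sigma(c))=\psi_F(-c)$ for all $c\in F$. Then $\kappa\sigma(\kappa)=1$. For $r>0$, we write $x\equiv y\ (r)$ to mean $v(x-y)\ge v(y)+r$. This is an equivalence relation on $E^\times$, compatible with products and quotients.

\begin{lemma}\label{normal}
Under the hypothesis of Theorem \ref{inv}, there is an $\alpha$ reversing $\theta$ such that $\alpha(1)=1$ and $\alpha(\beta^i)\in\kappa^i\beta^i+\sum_{j<i}F\beta^j$ for $i<d$. It preserves $v$, its square lies in $J^1$, and
\begin{equation}\label{mult}
\alpha(fe)\equiv\alpha(f)\alpha(e)\quad(\delta_k)
\end{equation}
for all $e\in E$, whenever $f\in V_k$ or $f=Z_k$.
\end{lemma}

\begin{proof}
Choose a type $(\bJ,\lambda)$ of $\Aut_F(E)$ containing $\theta$. Its restriction to $J^1$ is the unique irreducible representation containing $\theta$. Let $(N',\psi')$ be a Whittaker datum with $\psi'=\theta$ on $N'\cap H^1$. Then $\psi'$ and $\theta$ together define a character of $(N'\cap J^1)H^1$, which must occur in $\lambda$. Since $N'\cap\bJ=N'\cap J^1$, we get $\Hom_{N'\cap\bJ}(\lambda,\psi')\ne0$. By Mackey's formula and uniqueness of the Whittaker model of the representation induced from $\lambda$, any two such data are $\bJ$-conjugate.

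By Lemma \ref{whit}, $(N_\beta,\psi_\beta)$ is such a datum. So is the image of $(N_\beta,\psi_\beta^{-1})$ under any map reversing $\theta$. Multiplying that map by an element of $\bJ$, we obtain an $\alpha$ which normalizes $N_\beta$ and inverts $\psi_\beta$. It is thus triangular, and the ratio of consecutive diagonal entries is $\kappa$. We scale it so that $\alpha(1)=1$. Then $\alpha^2\in\bJ\cap N_\beta\subset J^1$.

As $\alpha$ normalizes $\bJ$, it permutes the lattices stable under $\fo_E^\times J^1$, which are the fractional ideals of $E$. Since it fixes $1$, it preserves $v$. Finally, let $j\in\bJ$ be the conjugate by $\alpha^{-1}$ of multiplication by $\alpha(e)$. Then $j(1)=e$ and $j(f)=\alpha^{-1}(\alpha(e)\alpha(f))$. Since $\bJ=E^\times J^1$, Lemma \ref{crit}(i) gives $j(f)\equiv fj(1)\ (\delta_k)$, which is \eqref{mult}.
\end{proof}

\subsection{The action on the generators}

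\begin{proposition}\label{key}
Let $1\le k\le t$ and $u=\kappa^{d_{k-1}}$. Either $\alpha(z_k)\equiv uz_k\ (\delta_k)$, or there is a non-zero $a'\in V_{k-1}$ such that $Z=z_k/a'$ satisfies $\alpha(Z)\equiv1-Z\ (\delta_k)$.
\end{proposition}

\begin{proof}
Write $V=V_{k-1}$, $\gamma=\gamma_{k-1}$, $\ell=\ell_{k-1}$, $z=z_k$ and $\delta=\delta_k$. Put $\ba=u^{-1}\alpha$ and $\Psi=\psi_F\circ\ell$. Let $*$ be the product on $V$ transported from $E_{k-1}$. By Lemmas \ref{normal} and \ref{basis}:
\begin{itemize}
\item $\Psi(\ba f)=\Psi(-f)$ for $f\in V$;
\item $\Psi$ is trivial on $\{v>v(z)+2\delta\}$, but not on $\{v\ge v(z)+2\delta\}$;
\item $\ba^{-1}z=z-a$ for some $a\in V$, and $\varepsilon=v(a)-v(z)$ is non-negative.
\end{itemize}
If $\varepsilon\ge\delta$, the first alternative holds. Assume from now on that $\varepsilon<\delta$.

\smallskip\noindent\emph{Step 1: $\alpha$ is almost multiplicative for $*$.} For $j<k$, put $\mu_j=\min(\delta_j,\,2\delta_j-2\delta+\varepsilon)$. We claim that
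\begin{equation}\label{star}
\alpha(f*g)\equiv\alpha(f)*\alpha(g)\quad(\mu_j)\qquad(f\in V_j,\ g\in V).
\end{equation}
For $j=0$ there is equality, so let $j\ge1$. Euclidean division gives $fg=f*g+hz$ with $h\in V$. By \eqref{lip} for $\gamma_j$, with $b=\beta$, $b'=\gamma$ and $x=1$, we have $v(hz)\ge v(fg)+2\delta_j-2\delta$. Apply \eqref{mult} to $fg$ and to $hz$. Since $2\delta_j-2\delta+\delta_{k-1}\ge\delta_j$, we obtain
\[
\alpha(f*g)\equiv\alpha(f)\alpha(g)-\alpha(h)\bigl(uz+\alpha(a)\bigr)\quad(\delta_j).
\]
Project onto $V$ along the other $(k-1)$-blocks, one of which is $Vz$. The right side becomes $\alpha(f)*\alpha(g)-\alpha(h)*\alpha(a)$. The last term has valuation $v(hz)+\varepsilon$, which proves \eqref{star}.

\smallskip\noindent\emph{Step 2: some elements of $H_{k-1}$.} We extend operators on $V$ by zero on the other blocks. For such an operator $x$, let $x^\alpha$ be its conjugate by $\alpha|_V$, and put $(1+x)^\alpha=1+x^\alpha$. For $w\in V$, let $m_w\in B_{k-1}$ be the operator $f\mapsto w*f$ on $V$. Let
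\[
\mathcal L=\{w\in V:\ v(w)>\delta-\varepsilon,\ v(\alpha w-w)>\delta\}.
\]
Fix $w\in\mathcal L$. We claim that $x=m_w^\alpha-m_w$ lies in $\fh_{k-1}$.

Note that $v(w)+\mu_j>\delta_j$ for $1\le j<k$. By \eqref{star}, $\nu(m_w^\alpha-m_{\alpha w})>\delta$, and therefore $\nu(x)>\delta$. This gives
\begin{equation}\label{strict}
\nu([x,z_j])>v(z_j)+\delta_j
\end{equation}
for $j\ge k$. Now let $1\le j<k$ and $f=\alpha^{-1}z_j\in V_j$. The operator $m_w^\alpha$ commutes with $m_f^\alpha$, and $\nu(m_f^\alpha-m_{z_j})\ge v(z_j)+\mu_j$ by \eqref{star}. Hence
\[
\nu([x,\varphi_{j-1}(\gamma)])=\nu([m_w^\alpha,m_{z_j}])\ge v(w)+v(z_j)+\mu_j>v(z_j)+\delta_j .
\]
By \eqref{lip}, replacing $\varphi_{j-1}(\gamma)$ by $z_j=\varphi_{j-1}(\beta)$ changes the commutator by a term with $\nu\ge\nu(x)+v(z_j)+2\delta_j-2\delta>v(z_j)+\delta_j$. So \eqref{strict} holds for all $j$. The claim follows from Lemma \ref{crit}(ii) and (S2).

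\smallskip\noindent\emph{Step 3: evaluating $\theta$.} Put $c=1+m_w$, an element of $1+(B_{k-1}\cap\fa_{0+})$. Then $y=c^{-1}c^\alpha=1+c^{-1}x$ lies in $H_{k-1}$, and so does $y'=\alpha y\alpha^{-1}$. The image of $y'-1$ is contained in $V$, and the block diagonal part of $y'$ is $y^\alpha$.

If $T\in A$ has image in $V$, then $\tr(T(\beta-\gamma))=\ell(Tz)$ by \eqref{comp}. We have $(y-1)z=0$ and
\[
(y'-1)z=\ba(y-1)\ba^{-1}z=-\ba\bigl((y-1)a\bigr).
\]
So (S3) and \eqref{diag} give
\begin{equation}\label{rel}
1=\theta(y)\theta(y')=\theta_{k-1}(yy^\alpha)\,\Psi\bigl((y-1)a\bigr).
\end{equation}

Now $yy^\alpha=c^{-1}gcg^{-1}$, where $g$ equals $\alpha^2$ on $V$ and the identity on the other blocks. We have $\alpha^2\in J^1$ and $\alpha^2(1)=1$, so Lemma \ref{crit}(i) gives $\nu(g-1)\ge\delta_{k-1}$. Thus $g-1$ satisfies the inequalities of Lemma \ref{crit}(ii) for $z_j$ when $j\ge k$. It also satisfies them when $j<k$, since the monomials $M$ and $z_jM$ then lie in the same block, and $\alpha^2$ satisfies them. Hence $g\in J^1\cap(1+\fa_\delta)$. By (S3), $g$ normalizes $\theta_{k-1}$, whose domain contains $c$. Therefore $\theta_{k-1}(yy^\alpha)=1$.

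Next, $(y-1)a-xa=(c^{-1}-1)xa$ has valuation greater than $(\delta-\varepsilon)+\delta+v(a)=v(z)+2\delta$. So \eqref{rel} reduces to $\Psi(xa)=1$. Since $xa=\ba(w*\ba^{-1}a)-w*a$, we conclude that
\begin{equation}\label{orth}
\Psi\bigl(w*(a+\ba^{-1}a)\bigr)=1\qquad\text{for all }w\in\mathcal L.
\end{equation}

\smallskip\noindent\emph{Step 4: duality.} The pairing $\Psi(w*f)$ identifies $V$ with its Pontryagin dual. The annihilators of the lattices $\{v>\delta-\varepsilon\}$ and $\{v>\delta\}$ are, respectively,
\[
L_1=\{v\ge v(z)+\delta+\varepsilon\},\qquad L_2=\{v\ge v(z)+\delta\}.
\]
So the annihilator of $\mathcal L$ is $L_1+(\alpha^*-1)L_2$, where $\alpha^*$ is the adjoint of the additive map $\alpha|_V$.

Let $f\in L_2$ and $v(w)>\delta-\varepsilon$. Since $\mu_{k-1}\ge\varepsilon$, the relation \eqref{star} gives
\[
\Psi(\alpha w*f)=\Psi\bigl(\ba(w*\ba^{-1}f)\bigr)=\Psi(-w*\ba^{-1}f).
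\]
Thus $\alpha^*f+\ba^{-1}f\in L_1$. It follows from \eqref{orth} that $a+\ba^{-1}a\in L_1+(1+\ba^{-1})L_2$. In other words, there is $a'\in a+L_2$ with $a'+\ba^{-1}a'\in L_1$.

As $\varepsilon<\delta$, we have $v(a')=v(z)+\varepsilon$. Therefore
\[
\ba a'\equiv-a'\quad(\delta),\qquad \ba z=z+\ba a\equiv z-a'\quad(\delta).
\]
Put $Z=z/a'$. Applying \eqref{mult} to the product $a'Z$ gives $\alpha(Z)\equiv\ba z/\ba a'\equiv1-Z\ (\delta)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{inv}}
For each $k$, Proposition \ref{key} provides $Z_k$ and a polynomial $s_k(T)$, equal to $\kappa^{d_{k-1}}T$ or to $1-T$, with $\alpha(Z_k)\equiv s_k(Z_k)\ (\delta_k)$. The substitutions $T_k\mapsto s_k(T_k)$ define a $\sigma$-semilinear involution of $F[T_1,\dots,T_t]$ which preserves the degree in each variable. Hence
\[
\tau\Bigl(c\prod Z_k^{i_k}\Bigr)=\sigma(c)\prod s_k(Z_k)^{i_k}\qquad(c\in F,\ 0\le i_k<D_k)
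\]
defines a $\sigma$-semilinear involution $\tau$ of $E$.

Put $g=\alpha^{-1}\tau\in A$. If $M$ and $Z_kM$ are $Z$-monomials, then \eqref{mult} gives
\[
\tau(Z_kM)=s_k(Z_k)\,\alpha(gM)\equiv\alpha(Z_k\,gM)\quad(\delta_k).
\]
That is, $g(Z_kM)\equiv Z_k\,g(M)\ (\delta_k)$. Since $g(1)=1$, induction on $M$ shows that $g\in1+\fa_{\delta_t}$. Lemma \ref{crit}(ii) then shows that $g\in J^1$. So $\tau=\alpha g$ reverses $\theta$. \qed

\begin{remark}
The proof of Theorem \ref{inv} uses only that $\sigma^2=1$, so it applies to $\sigma=\mathrm{id}$. Thus, for every $p$, a self-dual cuspidal representation has a type $(\bJ,\lambda)$ and an element $g\in G$ with $g^2=1$, $\bJ^g=\bJ$ and $\lambda^g\simeq\lambda^\vee$.
\end{remark}

\section{Asai $L$-functions and test vectors}\label{S5}

\subsection{Mirabolic integrals}
Put $X=q^{-s}$ and
\[
I^{(0)}(s,W)=\int_{N^\sigma\backslash P^\sigma}W(p)|\det p|^{s-1}\,dp .
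\]
For non-zero $x\in F_0^n$, choose $h_x\in G^\sigma$ with $\be h_x=x$. With compatible measures,
\begin{equation}\label{unfold}
I(s,\Phi,W)=\int_{F_0^n}\Phi(x)\,|\det h_x|^{s-1}\,I^{(0)}(s,h_xW)\,dx .
\end{equation}
We also have $I(s,h\Phi,hW)=|\det h|^{-s}I(s,\Phi,W)$ for $h\in G^\sigma$.

Let $\pi$ be cuspidal. Then $I^{(0)}(s,W)$ is a Laurent polynomial in $X$, and $W\mapsto I^{(0)}(s+1,W)$ spans $\Hom_{P^\sigma}(\pi,|\det|^{-s})$. This follows by iterating \cite[Proposition 1]{Ka}; see also \cite{Ok} and \cite[Appendix B]{AKMSS}. That argument uses only that $\pi|_P$ is compactly induced from $\psi$ and that the characters of $F/F_0$ form an $F_0$-line, so it is valid for all $F/F_0$. In particular, if $\pi$ is $|\cdot|^{-s}$-distinguished, this form is $G^\sigma$-equivariant. We put $l(W)=I^{(0)}(1,W)$.

\subsection{Test vectors for cuspidal representations}
A type $(\bJ,\lambda)$ in $\pi$ is \emph{generic} if there is a non-zero $\mu\in\Hom_{N\cap\bJ}(\lambda,\psi)$. Such types exist, by Mackey's formula \cite{BH98}. For $e$ in the space of $\lambda$, define $W_e$ with support in $N\bJ$ by
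\[
W_e(uj)=\psi(u)\,\mu(\lambda(j)e)\qquad(u\in N,\ j\in\bJ).
\]
This embeds $\lambda$ in $\Wh(\pi,\psi)$, which is the direct sum of the translates $g\lambda$, for $g\in G/\bJ$.

The group $\bJ$ contains a copy of $E^\times\GL_m(\fo_E)$, so it is transitive on non-zero row vectors. As $\bJ\cap P$ is compact, we may define
\[
D(\be j)=|\det j|\quad(j\in\bJ),\qquad D(0)=0 .
\]
The function $D$ is homogeneous of degree $n$, and $\{D\le1\}$ is the smallest $\fo$-lattice containing $\be$ in the lattice chain stabilized by $\bJ$. Put $\Lambda=\{x\in F_0^n:D(x)\le1\}$.

\begin{theorem}\label{cusp}
A distinguished cuspidal representation $\pi$ contains a type $(\bJ,\lambda)$ which is generic and distinguished. For any such type, the vectors of $\lambda$ fixed by $\bJ\cap G^\sigma$ form a line. For a suitable vector $e$ on this line,
\[
I(s,\mathbf 1_\Lambda,W_e)=L_\As(s,\pi)=\frac1{1-q^{-rs}},
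\]
where $q^{r\mathbf Z}$, with $r\ge1$, is the group generated by the non-zero values of $D$ on $F_0^n$.
\end{theorem}

\begin{proof}
Start with any generic type. The invariant form $l$ is non-zero on some $g\lambda$, whose elements are supported in $N\bJ g^{-1}$. So $hg\in u\bJ$ for some $h\in P^\sigma$ and $u\in N$. Then $l$ is non-zero on $hg\lambda=u\lambda$, and the $u$-conjugate of our type is generic and distinguished.

Now let $(\bJ,\lambda)$ be any such type. Every $(\bJ\cap G^\sigma)$-invariant form on $\lambda$ extends to a $G^\sigma$-invariant form on $\pi$, so it is a multiple of $l$. The group $\bJ\cap G^\sigma$ is compact modulo $F_0^\times$, which acts trivially. Hence its fixed vectors form a line, on which $l$ is non-zero. Let $e$ span this line.

For $g\in N\bJ$ we have $|\det g|=D(\be g)$. Since $l$ is invariant, it follows that
\begin{equation}\label{norm}
|\det h_x|^{s-1}I^{(0)}(s,h_xW)=l(W)\bigl(D(xg)/|\det g|\bigr)^{s-1}\qquad(W\in g\lambda,\ g\in G).
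\end{equation}
Taking $W=W_e$ and $g=1$, we see that $D(x)\in q^{\mathbf Z}$ for all non-zero $x\in F_0^n$. By \eqref{unfold},
\[
I(s,\mathbf 1_\Lambda,W_e)=l(W_e)\sum_{k\ge0}c_kX^k,\qquad c_k=q^k\operatorname{vol}\{x\in F_0^n:D(x)=q^{-k}\}.
\]
Here $c_{k+n}=c_k$ and $c_0>0$. Also $r$ divides $n$, and $c_k=0$ unless $r$ divides $k$.

By \eqref{unfold} and \eqref{norm}, every Asai integral of $\pi$ has at most simple poles, and its residues depend on $\Phi$ only through $\Phi(0)$. As in \cite{Ma10}, a pole at $s_0$ therefore makes $\pi$ $|\cdot|^{-s_0}$-distinguished. Whenever $\pi$ is $|\cdot|^{-s_0}$-distinguished, the form $I^{(0)}(s_0+1,\cdot)$ is equivariant. Then \eqref{norm} shows that $D(x)^{s_0}$ is constant, so $q^{-rs_0}=1$.

Thus all poles satisfy $X^r=1$. Applied to the series above, this says that $(c_k)$ has period $r$, so the series equals $c_0/(1-X^r)$. It follows that $L_\As(s,\pi)=1/(1-X^r)$, and it only remains to scale $e$.
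\end{proof}

Multiplying $W_e$ by an unramified character of the determinant gives Theorem \ref{B}. A triangular change of basis over $F_0$, which also changes $\psi$, turns $\Lambda$ into $\fo_0^n$. This is the normalization used in \cite[\S6.2]{AKMSS}.

\subsection{A counterexample in the wildly ramified case}\label{counter}
For $p$ odd, a distinguished cuspidal representation contains a distinguished $\sigma$-self-dual type \cite[Proposition 1.7]{AKMSS}. We show that this fails for $F_0=\mathbf Q_2$, $F=\mathbf Q_2(\sqrt2)$ and $n=2$.

Let $L=\fo\oplus\fp$ and $\bJ=F^\times\Aut_\fo(L)$. Let $\lambda$ be trivial on $F^\times$ and inflated from the sign character of $\GL_2(\mathbf F_2)$. It induces a $\sigma$-self-dual cuspidal representation $\pi_0$. The group $\bJ\cap G^\sigma$ is generated by an Iwahori subgroup, on which $\lambda$ is trivial, and by $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$, on which $\lambda$ is $-1$. So the twist of $\pi_0$ by the unramified character $\sqrt2\mapsto\sqrt{-1}$ is distinguished. In the notation of Theorem \ref{cusp} this twist has $r=1$, since a $G^\sigma$-conjugate of its type is generic and contains an element of $G^\sigma$ of determinant $-2$. The proof of that theorem then shows that $\pi_0$ is not distinguished. By dichotomy \cite{Ka}, $\pi_0$ is $\omega$-distinguished. Its twist $\pi$ by an extension of $\omega$ to $F^\times$ is therefore distinguished.

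Any $\sigma$-self-dual type in $\pi$ is attached to a $\sigma$-stable lattice $L'$. Put $L_0'=L'\cap F_0^2$. The different of $F/F_0$ is $\fp^3$, so $\fp^3L'\subset\fo L_0'$. Hence $1+4\End_{\fo_0}(L_0')\subset1+\fp\End_\fo(L')$. The smaller group acts on the type through $\omega\circ\det$, and $\omega(5)=-1$. So the type is not distinguished.

\section{Test vectors for generic representations}

In this section $F$ has characteristic $0$.

\begin{theorem}\label{gen}
Every generic irreducible representation $\pi$ of $G$ has a test vector.
\end{theorem}

The case $n=1$ is Tate's, so assume $n\ge2$. The set of Asai integrals is stable under multiplication by the monomials $cX^k$, and changing $\psi$ multiplies it by such a monomial. We may thus assume that $\psi$ is the standard character attached to $x\mapsto\psi_0(\tr_{F/F_0}(\xi x))$, where $\xi\ne0$ has trace zero. We take $dx$ self-dual for $\psi_0$. Put
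\[
\Sc=C_c^\infty(F_0^n),\qquad B_s(W,\Phi)=I(s,\Phi,W)/L_\As(s,\pi)\in\CC[X^{\pm1}].
\]
The functional equation \cite[Theorem 3]{Ka} reads
\[
B_{1-s}(\widetilde W,\widehat\Phi)=\epsilon(s,\pi)B_s(W,\Phi),
\]
where the left side is formed with $\pi^\vee$, and $\widetilde W(g)=W(w_0\,{}^tg^{-1})$ with $w_0$ the long Weyl element. Here $\epsilon(s,\pi)=\epsilon(\frac12,\pi)\,q^{f(1/2-s)}$, for an integer $f$ which is unchanged by unramified twists of $\pi$.

\subsection{Root numbers}
The next lemma extends \cite[Theorem 1.2]{AKMSS} in characteristic $0$. It follows readily from known results.

\begin{lemma}\label{root}
If $\pi$ is generic and distinguished, then $\epsilon(\frac12,\pi)=1$.
\end{lemma}

\begin{proof}
Write $e(\pi)=\epsilon(\frac12,\pi)$. Let $\rho$ be the Langlands parameter of $\pi$, $\omega_\pi$ its central character, and $\lambda_0$ the Langlands constant of $(F/F_0,\psi_0)$. By \cite[Theorem 1]{BP},
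\[
e(\pi)=\omega_\pi(\xi)^{n-1}\lambda_0^{-n(n-1)/2}\,\epsilon(\tfrac12,\As\rho,\psi_0).
\]
The last factor is also the Langlands--Shahidi root number \cite{Sh}. For a distinguished discrete series, its value is computed in \cite[Theorem 1.1]{An}, and gives $e(\pi)=1$.

Since $\As(\rho_1\oplus\rho_2)=\As\rho_1\oplus\As\rho_2\oplus\operatorname{Ind}(\rho_1\otimes\rho_2^\sigma)$, an irreducible product of representations of $\GL_{n_1}(F)$ and $\GL_{n_2}(F)$ satisfies
\[
e(\pi_1\times\pi_2)=e(\pi_1)\,e(\pi_2)\,\omega_{\pi_2}(-1)^{n_1}\,\epsilon(\tfrac12,\pi_1\times\pi_2^\sigma,\psi).
\]
If $\pi_1$ and $\pi_2$ are distinguished, the last two factors equal $1$, by \cite[Theorem 3.6]{MO}.

Suppose instead that $\pi_2=\pi_1^{\sigma\vee}$. Then the last factor is $\omega_{\pi_1}(-1)^{n_1-1}$, by \cite[Theorem 2]{BH99}. Also $\As\rho_2$ is dual to $\As\rho_1$, whose determinant is $\omega^{n_1(n_1-1)/2}\omega_{\pi_1}^{n_1}$. Together with $\lambda_0^2=\omega(-1)$, this gives $e(\pi_1)e(\pi_2)=\omega_{\pi_1}(-1)$. Hence $e(\pi_1\times\pi_2)=1$.

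Finally, by \cite{Ma11}, the distinguished generic representations are exactly the generic products of distinguished discrete series and of representations $\Delta\times\Delta^{\sigma\vee}$, with $\Delta$ essentially square integrable. The lemma follows by induction on the number of factors.
\end{proof}

\subsection{Merging integrals}
Let $\Sc_0=\{\Phi\in\Sc:\Phi(0)=\widehat\Phi(0)=0\}$, and let $\mathcal I$ be the span of the $B_s(W,\Phi)$ with $\Phi\in\Sc_0$. Since $\Sc_0$ is $G^\sigma$-stable, $\mathcal I$ is an ideal of $\CC[X^{\pm1}]$.

\begin{lemma}\label{merge}
For any $W$ and $\Phi$, every element of $B_s(W,\Phi)+\mathcal I$ has the form $B_s(W',\Phi')$.
\end{lemma}

\begin{proof}
Let $u(x)=1+xE_{12}$. Let $a_k$ be the operator of averaging over $u(\fp_0^k)$, and put $\eta_k=a_{k+1}-a_k$. The $\eta_k$ are orthogonal idempotents, and they are self-adjoint for the $\SL_n(F_0)$-invariant pairing $B_s$. A given smooth vector is killed by $\eta_k$ for large $k$, and conjugation by $\operatorname{diag}(\varpi_0,\varpi_0^{-1},1,\dots,1)$ takes $\eta_k$ to $\eta_{k+2}$.

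The $\SL_n(F_0)$-invariant distributions on $F_0^n$ are spanned by $\Phi(0)$ and $\widehat\Phi(0)$. So $\Sc_0$ is spanned by the functions $g\Phi-\Phi$ with $g\in\SL_n(F_0)$. This group is generated by conjugates of the $u(x)$, and each $u(x)\Phi-\Phi$ is a finite sum of elements of the spaces $\eta_k\Sc$. Hence any element of $\mathcal I$ can be written $\sum_iB_s(W_i,\Phi_i)$ with $\Phi_i=\eta_{k_i}\Phi_i$.

Translating each pair separately, we may assume that the $k_i$ are distinct, and so large that each $\eta_{k_i}$ kills $W$ and $\Phi$. Take $W'=W+\sum\eta_{k_i}W_i$ and $\Phi'=\Phi+\sum\Phi_i$. All cross terms in $B_s(W',\Phi')$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}
By Lemma \ref{merge}, it suffices to find a pair with $B_s(W,\Phi)\equiv1$ modulo $\mathcal I$. The central element $z=\varpi_0$ acts on $\Sc/\Sc_0$ with eigenvalues $1$ and $q^n$, and
\[
B_s(W,z\Phi)=\omega_\pi(z)^{-1}X^{-n}B_s(W,\Phi).
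\]
So $\mathcal I$ contains the separable polynomial $(1-\omega_\pi(z)X^n)(1-\omega_\pi(z)q^nX^n)$. Moreover, at each zero of $\mathcal I$ the pairing factors through $\Phi(0)$ or through $\widehat\Phi(0)$.

Thus there are finite sets $\Sigma,\Sigma'$ of values of $s$, modulo $2\pi i/\log q$, such that the zeros of $\mathcal I$ are simple and form the set $\Sigma\cup(\Sigma'+1)$, with
\[
B_s(W,\Phi)=r_s(W)\Phi(0)\quad(s\in\Sigma),\qquad
B_{s+1}(W,\Phi)=r'_s(W)\widehat\Phi(0)\quad(s\in\Sigma').
\]
The forms $r_s$ and $r'_s$ are non-zero, since the values of the pairing span $\CC[X^{\pm1}]$. Both lie in $\Hom_{G^\sigma}(\pi,|\det|^{-s})$.

We claim that $r'_s=q^{f/2}r_s$ for every $s\in\Sigma\cap\Sigma'$. After twisting $\pi$, we may assume that $s=0$, so that $\pi$ is distinguished. By \cite[Theorem 1.2 and Section 7]{AM}, the functions $I^{(0)}(s,W)$ and $I^{(0)}(s,\widetilde W)$ are holomorphic at $s=1$ and take the same value $l(W)$ there. Also $L_\As(s,\pi^\vee)=L_\As(s,\pi)$, since $\pi^\vee\simeq\pi^\sigma$ \cite{Fl}.

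Let $\Phi_1$ be the characteristic function of a small neighbourhood of $\be$, scaled to have integral $1$. By \eqref{unfold},
\[
r'_0(W)=B_1(W,\Phi_1)=l(W)/L_\As(1,\pi)=B_1(\widetilde W,\Phi_1).
\]
Now $\Phi_1=\widehat\Phi$ for a function $\Phi$ with $\Phi(0)=1$. By the functional equation, the last term is $\epsilon(0,\pi)r_0(W)$. Lemma \ref{root} gives $\epsilon(0,\pi)=q^{f/2}$, which proves the claim.

Choose $\Phi$ with $\Phi(0)=1$ and $\widehat\Phi(0)=q^{-f/2}$. Forms transforming by distinct characters of $G^\sigma$ are linearly independent. By the claim, there is therefore a $W$ with $r_s(W)=1$ for all $s\in\Sigma$ and $r'_s(W)=q^{f/2}$ for all $s\in\Sigma'$. Then $B_s(W,\Phi)$ equals $1$ at every zero of $\mathcal I$, as required. \qed

\end{document}
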